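\documentclass[amsmath,amssymb,aps,letterpaper]{revtex4}

\newcommand{\bk}{Burridge-Knopoff}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact scaling limit of the \bk\ model of earthquakes with infinite range stress transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the \bk\ model with long-range stress transfer give an event size exponent $b\approx3/2$ if the friction weakens slowly with velocity and $b\approx2$ if it weakens rapidly. We derive both exponents from the equations of motion for infinite range and a soft loader spring. In this limit the dynamics, including inertia, reduces to a reflection map in which the friction law enters through a single number $\gamma$. Coulomb friction gives $\gamma=1$ and an exact steady state with $b=3/2$. Any velocity weakening gives $\gamma>1$ and makes the uniformly stressed state unstable. In a large system the event sizes then grow by a factor $\gamma$ per loading cycle, and the accumulated catalog has $b=2$, up to logarithms, from the Coulomb cutoff almost to the size of the system. The boundary between the two regimes therefore lies at zero weakening in this limit.
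\end{abstract}

\maketitle

A fault stores elastic energy slowly and releases it in sudden events whose sizes span many decades. Simple mechanical models allow us to ask which features of the friction and of the elastic coupling select these statistics. The same question arises for many other driven dissipative systems.

In the \bk\ model~\cite{bk,cl} identical blocks are joined to each other and to a loader plate by springs, and slide against a friction force that weakens with velocity at a rate set by a parameter $\alpha$. Xia, Gould, Klein, and Rundle~\cite{xia} coupled each block to $R$ neighbors on each side and measured the distributions of the number of slips $s$ and of the moment $M$ of an event. For $R\gg1$ they found $P(s)\sim s^{-b}$ and $P(M)\sim M^{-b}$, with $b\approx3/2$ for small $\alpha$. For large $\alpha$ they found $b\approx2$, together with system-wide events. Their later simulations~\cite{xia2} placed the change near $\alpha=1$ and left the origin of the second regime open. Long-range versions of the model were also simulated in Ref.~\cite{mori}.

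Analytical results exist for related models. Mean-field fiber bundles and cellular automata give $b=3/2$~\cite{sornette,ferg,dahmen}. In particular, Dahmen, Erta\c{s}, and Ben-Zion~\cite{dahmen} obtained $P(s)\propto s^{-3/2}e^{-\eps^2s/2}$, where $\eps$ is the fraction of the stress lost in a slip, and a separate runaway phase. Schwarz and Fisher~\cite{sf} represented dynamical effects by a stress overshoot, and Rezzouk and Rosso~\cite{rr} recently determined when this overshoot produces runaway events. There also are theories of a massive particle in a Brownian force field~\cite{lpw} and of disordered frictional interfaces~\cite{gw}. All of these models are supplied with disorder or noise. The \bk\ model has neither, and its stress fluctuations are produced by its own earlier events. To our knowledge neither exponent has been derived from its long-range equations of motion.

In this letter we give such a derivation for infinite range. We show that one loading cycle reflects the stress fluctuations and multiplies them by a factor $\gamma$ (Result~1), and that $\gamma>1$ for any velocity weakening (Result~2). For $\gamma=1$ we find an exact steady state with $b=3/2$ (Result~3). For $\gamma>1$ the events grow from cycle to cycle, and their accumulated distribution has $b=2$ (Result~4).

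We consider the model of Ref.~\cite{xia} on a ring of $N=2R+1$ blocks, so that all pairs are joined by springs of constant $k_c/R$. Let $k_L$ be the loader spring constant, $\eps=(1+Nk_c/Rk_L)^{-1}$, and $a=\alpha\sqrt\eps$. We choose units in which the mass, the static friction, and the total stiffness of a block are unity. A sliding block obeys
\begin{equation}\label{eom}
\ddot u_j=h-u_j-(1-\sigma)+\psi(\dot u_j),\qquad h=\Lambda+\frac{1-\eps}{N}\sum_{j'} u_{j'} .
\end{equation}
Here $0<\sigma<1$ is the initial drop of the friction, and the friction law of Refs.~\cite{cl,xia} corresponds to $\psi(v)=2av/[1+2av/(1-\sigma)]$. We allow either $\psi=0$ (Coulomb friction) or any smooth bounded $\psi$ with $\psi(0)=0$ and $\psi'>0$ (velocity weakening). A block starts when its stress $h-u_j$ reaches unity and sticks when its velocity returns to zero. There is no backward motion. The load $\Lambda$ is increased only when all blocks are stuck.

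We take the limit
\begin{equation}\label{limit}
N\to\infty,\qquad \lambda=N\eps^2,\ \sigma,\ \psi\ \text{fixed}.
\end{equation}
That is, the loader spring is made soft while the blocks and the friction are unchanged. The scaling $\eps\sim N^{-1/2}$ is the natural one for a planar fault loaded from a distance comparable to its size~\cite{dahmen}.

We first need the slip of an isolated block. Let $\ddot U+U=\sigma+\psi(\dot U)$ with $U(0)=\dot U(0)=0$, and write $p=\dot U$. Because $\psi$ is bounded and $p^2+(U-\sigma)^2$ cannot decrease, the block can neither escape nor creep to equilibrium. It stops at a finite time $T$, after a slip $\Delta\geq2\sigma$, with $\dot p(T)=\sigma-\Delta<0$. Define
\begin{equation}
E(t)=\exp\int_t^T\psi'(p)\,dt'.
\end{equation}
Then $d(\dot pE)/dt=-pE$, so $p$ has a single maximum. A small additional force $\eta(t)$ changes $U$ to first order by $q$, where $\ddot q-\psi'\dot q+q=\eta$. Hence $d[(p\dot q-\dot pq)E]/dt=pE\eta$, and the total slip becomes
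\begin{equation}\label{resp}
D=\Delta+\frac1{\Delta-\sigma}\int_0^T pE\,\eta\,dt+O(\max\eta^2).
\end{equation}
The friction law will enter through the two times
\begin{equation}\label{theta}
\theta_0=\frac1\Delta\int_0^T t\,p\,dt,\qquad \theta_1=\frac1{\Delta-\sigma}\int_0^T t\,pE\,dt
\end{equation}
and their ratio $c=\theta_1/\theta_0\equiv1+\gamma$. The time $\theta_0=\int_0^T(1-U/\Delta)\,dt$ is the mean delay of the stress transfer, and $\theta_1$ is the extra slip per unit loading rate.

Because $h$ never decreases, we can use $x=\lambda[h-h(0)]/\Delta$ as a clock. Each block has a threshold, the value of $x$ at which it will next slip. A slip $D$ advances this threshold by $\lambda D/\Delta$. We call $k\lambda\leq x\leq(k+1)\lambda$ the $k$th cycle. Let $n(x)$ be the number of slips begun up to $x$, and let $n_0(x)$ be the number of initial thresholds up to $x$. We define
\begin{equation}
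B_N=\eps\,n(x)-\frac x\eps,\qquad W_N=\frac{\theta_0\dot x}{\eps},\qquad L_N=\frac{\lambda[\Lambda-\Lambda(0)]}{\eps\Delta},
\end{equation}
with $W_N=0$ during loading. Thus $B_N$ measures the fluctuations of the stress distribution, $W_N$ is proportional to the moment rate, and $L_N$ is the load.

\medskip
\noindent\textit{Result 1. Suppose that the blocks start at rest with stresses in $(1-\Delta,1)$, and that $\eps n_0(x)-x/\eps$ converges uniformly on $[0,\lambda]$ to a continuous function $B$. Then $B_N$, $W_N$, and $L_N$ converge uniformly on bounded intervals to the solution of}
\begin{align}
W(x)&=B(x)-x+\frac c\lambda\int_0^xW\,dy+L(x),\label{W}\\
B(x+\lambda)&=B(x)-c\,W(x),\label{B}
\end{align}
\textit{where $W\geq0$, $L(0)=0$, and $L$ is continuous, nondecreasing, and increases only where $W=0$.}
\medskip

If we write $X=W-L$, the conditions on $L$ are equivalent to $L(x)=-\min_{y\leq x}X(y)$ (Skorokhod's lemma~\cite{ry}). A change of $X$ by at most $\delta$ therefore changes $W$ by at most $2\delta$. It follows that Eqs.~\eqref{W} and \eqref{B} have a unique solution, which is found by iteration one cycle at a time.

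To prove Result~1, fix $\bar x$ and let $v=\dot x/\eps$ and $V=1+\max_{[0,\bar x]}W/\theta_0$. We stop the motion when $v=V$ or $x=\bar x$, whichever occurs first. All estimates below are uniform up to this point. During an event $\dot h=\eps\Delta v/\lambda=O(\eps)$, so the $i$th slip, which begins at time $t_i$ and at $x=x_i$, is an isolated slip perturbed by a force of order $\eps$. Because $\dot p(0)>0>\dot p(T)$, it lasts a time $T+O(\eps)$. Its displacement $U_i(t)$ and its velocity differ from $U(t-t_i)$ and $p(t-t_i)$ by $O(\eps)$, where we set $U=\Delta$ and $p=0$ after time $T$.

Assume that $B_N\to B$ has been shown on $[0,x_1]$. It holds for $x_1=\lambda/2$, because no block slips twice in this range. Consider one event in $[0,x_1]$, and set $v=0$ before and after it. Its slips are counted by $\eps\,dn=v\,dt+dB_N$. In a time $T+1$ the clock $x$ advances by $O(\eps)$, so $B_N$ changes by $o(1)$ and $O(1/\eps)$ slips begin. An integration by parts then gives
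\begin{equation}\label{conv}
\eps\sum_i F(t-t_i)=(F*v)(t)+o(1)
\end{equation}
for any fixed $F$ of bounded variation that vanishes outside $[0,T]$, where $*$ denotes convolution.

We apply Eq.~\eqref{conv} to the probability density $\rho=p/\Delta$. Because $v=(1-\eps)\eps\sum_i\dot U_i/\Delta$, we obtain $v=\rho*v+o(1)$. Iterating $m$ times, we find for $|t-t'|\leq T+1$ that
\begin{equation}
|v(t)-v(t')|\leq V\!\int|\rho^{*m}(y+t-t')-\rho^{*m}(y)|\,dy+m\,o(1).
\end{equation}
By the local central limit theorem, $\rho^{*m}$ is close in $L^1$ to a Gaussian with variance proportional to $m$, so the integral vanishes as $m\to\infty$. Hence $v$ changes by only $o(1)$ during a slip. Equation~\eqref{conv} with $F=1-U/\Delta$, and Eq.~\eqref{resp} with $\eta=h(t_i+t)-h(t_i)$, now give
\begin{equation}\label{two}
\eps\sum_i\Big[1-\frac{U(t-t_i)}\Delta\Big]=W_N+o(1),\qquad
\frac{\lambda D_i}\Delta=\lambda+\eps\big[cW_N(x_i)+o(1)\big].
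\end{equation}

The definition of $h$ is equivalent to $x/\eps=L_N+(1-\eps)\eps\sum_iU_i/\Delta$, where the sum is over all slips begun so far. We write
\[
\frac{U_i}\Delta=1-\Big[1-\frac{U(t-t_i)}\Delta\Big]+\frac{U_i-U(t-t_i)}\Delta .
\]
In the last term the $O(1/\eps)$ slips begun in the current event within the last time $T+1$ contribute $O(\eps)$ to $x/\eps$. For all other slips this term equals $D_i/\Delta-1$. Using Eq.~\eqref{two}, we obtain
\begin{equation}
W_N(x)=B_N(x)-x+\frac c\lambda\,\eps^2\!\sum_{x_i\leq x}W_N(x_i)+L_N(x)+o(1).
\end{equation}
The pair $W_N,L_N$ satisfies the conditions of Skorokhod's lemma exactly, and $\eps^2n(x)=x+O(\eps)$. Therefore $e(x)=\max_{[0,x]}|W_N-W|$ obeys $e(x)\leq(2c/\lambda)\int_0^xe\,dy+o(1)$. Gronwall's inequality gives $W_N\to W$, and hence $L_N\to L$, on $[0,x_1]$.

Every slip is either the first slip of a block or the successor of an earlier one, so
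\[
n(x)=n_0(x)+\#\{i:x_i+\lambda D_i/\Delta\leq x\}.
\]
For $x\leq x_1+\lambda/2$ the slips that contribute lie well inside $[0,x_1]$, and only those with $x_i=x-\lambda+O(\eps)$ are affected by the difference between $D_i$ and $\Delta$. From Eq.~\eqref{two} and the continuity of $W$ and $B$,
\begin{equation}
n(x)=n_0(x)+n\big(x-\lambda-\eps cW(x-\lambda)\big)+o(1/\eps),
\end{equation}
where $n=W=0$ for negative arguments. For $x\leq\lambda$ this relation gives $B_N\to B$. For $x\geq\lambda$ we have $n_0=\lambda/\eps^2$, and it gives Eq.~\eqref{B}. The assumption thus extends to $x_1+\lambda/2$, and by induction up to the stopping point. Finally, $v\leq V-1+o(1)$, so the motion is not stopped before $\bar x$. Result~1 is proved.

For large $N$, a closed interval on which $W>0$ lies within one event, and an interval on which $L$ increases contains a boundary between events. An event of length $S$ in $x$ has $s\simeq S/\eps^2$ and $M\simeq s\Delta$. Hence $P(s)$ and $P(M)$ have the same exponent, and the mean slip does not depend on $s$, as observed in Ref.~\cite{xia}. From now on we take the initial stresses to be independent and uniform on $(1-\Delta,1)$. By Donsker's theorem $B$ is then a standard Brownian bridge on $[0,\lambda]$. There is no other randomness.

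Equations~\eqref{W} and \eqref{B} can be combined as
\begin{equation}\label{map}
X(x+\lambda)=-\gamma W(x)-L(x)+J(x),\qquad J(x)=\frac c\lambda\int_x^{x+\lambda}W\,dy-\lambda .
\end{equation}
Because $X(x)=W(x)-L(x)$, each cycle inverts the profile of every event and multiplies it by $\gamma$. If $\gamma=1$ and the variation of $J$ is negligible, as it is for $\lambda\to\infty$, Eq.~\eqref{map} is Pitman's transformation~\cite{pitman}. This transformation is known to be the evolution rule of the box-ball soliton automaton~\cite{ts,ckst}. We now show that $\gamma=1$ is special to Coulomb friction.

\medskip
\noindent\textit{Result 2. For Coulomb friction $\gamma=1$. For every velocity-weakening law $\gamma>1$.}
\medskip

If $\psi=0$, then $p=\sigma\sin t$, $\Delta=2\sigma$, $\theta_0=\pi/2$, and $\theta_1=\pi$. If $\psi'>0$, let $\chi=\Delta-\sigma-\psi(p)=\Delta-U-\dot p$. We have $d(\chi E)/dt=-\psi'E\,(\Delta-U)<0$ and $\chi E=\Delta-\sigma$ at $t=T$. Thus for $t<T$ we have $\chi>0$ and
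\[
\frac E{\Delta-\sigma}>\frac1\chi\geq\frac2\Delta-\frac4{\Delta^2}\Big(\chi-\frac\Delta2\Big).
\]
Because $2p(\chi-\Delta/2)=d[U(\Delta-U)-p^2]/dt$, an integration by parts in Eq.~\eqref{theta} gives
\begin{equation}\label{ineq}
\theta_1>2\theta_0+\frac2{\Delta^2}\int_0^T\big[U(\Delta-U)-p^2\big]dt .
\end{equation}

To see that the integral is nonnegative, note that the block passes each speed $v<\max p$ twice, at positions $U_-<U_+$ and with accelerations $A_->0$ and $-A_+<0$. By the equation of motion, the width $\omega=U_+-U_-$ equals $A_++A_-$. Hence
\[
\frac{d\omega}{dv}=-v\Big(\frac1{A_+}+\frac1{A_-}\Big)\leq-\frac{4v}\omega ,
\]
so that $\omega^2\leq\Delta^2-4v^2$. The right-hand side is the squared width of the semicircle $p_0=[U(\Delta-U)]^{1/2}$. Comparing areas, we have $\int p\,dU\leq\int p_0\,dU$. The integral in Eq.~\eqref{ineq} equals $\int(p_0^2/p-p)\,dU\geq2\int(p_0-p)\,dU\geq0$, which proves Result~2.

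For the friction law of Ref.~\cite{xia} and small $a$, we have $E\simeq1+2a(T-t)$ and $\Delta\simeq\sigma(2+\pi a)$. Equation~\eqref{theta} then gives
\begin{equation}
\gamma=1+\Big(\frac{16}\pi-\pi\Big)a+O(a^2).
\end{equation}

We next consider Coulomb friction. We define the state at $x$ to be the function $\xi_x(y)=B(x+y)-B(x)$ for $0\leq y\leq\lambda$. It determines $W(x)=-\xi_x(\lambda)/2$ and the entire future. Between events it describes the fluctuations of the current stress distribution.

\medskip
\noindent\textit{Result 3. Let $\gamma=1$. (a) For every $\lambda$ the initial state is stationary: after any given load, $\xi$ is again a standard Brownian bridge. (b) With probability one, the number of events with $\eps^2s>S$ produced by a load $L$ is asymptotic to $L\sqrt{2/\pi S}$ as $S\to0$, so that $b=3/2$. (c) As $\lambda\to\infty$, the mean number of events per unit load with $\eps^2s$ in $dS$ tends to}
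\begin{equation}\label{gr}
\frac{e^{-S/2}}{\sqrt{2\pi S^3}}\,dS .
\end{equation}

Let $\Pi$ be the distribution in which $W(0)=w$ has density $2e^{-2w}$ and, given $w$, $\xi$ is a Brownian bridge from $0$ to $-2w$. We show that $\Pi$ is invariant under a shift of $x$ by any $z<\lambda$, adapting the time reversal argument for the Brownian queue~\cite{hw}. Let $G_z$ be the centered Gaussian density with variance $z$. Relative to $dw$ times Wiener measure, the pair formed by $w$ and the part of $\xi$ on $[0,z]$ has density
\begin{equation}\label{weight}
2e^{-2w}\,\frac{G_{\lambda-z}\big(2w+\xi(z)\big)}{G_\lambda(2w)}\propto e^{2w^2/\lambda-2w}\,G_{\lambda-z}\big(2w+\xi(z)\big).
\end{equation}
The shift removes this part of $\xi$, appends the increments $\xi'(y)=\xi(y)-2[W(y)-w]$ for $0\leq y\leq z$, and replaces $w$ by $w'=W(z)$.

Omit the factor $G_{\lambda-z}$ for the moment. Then $W$ is the reflecting diffusion $dW=d\xi+(2W/\lambda-1)\,dx+dL$ started from its speed measure $e^{2w^2/\lambda-2w}dw$, and is therefore reversible. Its local time $L$ is determined by the occupation times of $W$, which are unchanged by reversal. The noise that drives the reversed path $W(z-y)$ is thus
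\[
W(z-y)-W(z)-\int_{z-y}^z\Big(\frac{2W}\lambda-1\Big)dx-\big[L(z)-L(z-y)\big]=\xi'(z)-\xi'(z-y).
\]
It follows that $(w',\xi')$ has the same distribution as $(w,\xi)$. The omitted factor is also unchanged, because $2w'+\xi'(z)=2w+\xi(z)$. Finally, the remaining part of $\xi$ is conditionally a bridge with increment $-2w'-\xi'(z)$. These statements describe $\Pi$ in terms of the last part of the state instead of the first. Hence $\Pi$ is invariant.

Under $\Pi$ we have $\langle W\rangle=1/2$ and $\langle\xi(z)\rangle=-z/\lambda$, so the equation for $dW$ gives $\langle L(z)\rangle=z$. We use a standard property of a stationary process with a continuous increasing functional $L$~\cite{gh}. The distribution obtained by sampling with weight $dL$ (the Palm distribution) is invariant under a fixed increment of $L$, and mean rates per unit $L$ equal mean rates per unit $x$ divided by $\langle L(1)\rangle$. For a bounded continuous function $F$ of the state, the occupation time formula~\cite{ry} gives
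\[
\int_0^1F(\xi_x)\,dL=\lim_{\delta\to0}\frac1{2\delta}\int_0^1F(\xi_x)\,\mathbf 1\{W(x)<\delta\}\,dx .
\]
For $F=1$ the mean of the left side and the limit of the means on the right both equal one, so the limit and the mean can be interchanged for any $F$. The Palm distribution is therefore $\Pi$ conditioned on $w=0$, which is the standard bridge. This proves (a).

By Eq.~\eqref{weight} and Girsanov's theorem, on an interval shorter than $\lambda$ the law of $W$ is absolutely continuous with respect to reflecting Brownian motion. Hence every zero of $W$ is a point of increase of $L$, and the events are the excursions of $W$. Statement (b) is L\'evy's law for the number of excursions longer than $S$~\cite{ry}. It holds along almost every trajectory, and therefore also for the Palm distribution. As $\lambda\to\infty$ the weight in Eq.~\eqref{weight} tends to $2e^{-2w}$ and the drift tends to $-1$. On any fixed interval $W$ then converges in total variation to stationary reflecting Brownian motion with drift $-1$, whose excursion lengths occur at the rate in Eq.~\eqref{gr}. This proves (c).

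Equation~\eqref{gr} is the distribution found for the automaton of Ref.~\cite{dahmen}, but here it is maintained by deterministic dynamics. The mean stress in the steady state is $1-\sigma$, in agreement with the value $0.99$ reported for small $\alpha$ and $\sigma=0.01$~\cite{xia}.

We now turn to velocity weakening. The same absolute continuity gives $b=3/2$ for the small events of the first cycle, but the later cycles are different. Let $W_k^*$ be the maximum of $W$ on $[0,(k+1)\lambda]$. Write $g=\ln\lambda$, and let $k_*$ be the largest integer with $\gamma^{k_*}\leq\lambda/g^4$. We use $C$ for constants that depend only on $\gamma$.

\medskip
\noindent\textit{Result 4. Let $\gamma>1$. (a) For every $\lambda$, $\limsup_k(W_k^*)^{1/k}\geq\gamma$ with probability one. (b) Let $N\to\infty$ and then $\lambda\to\infty$. With probability tending to one, no event in a cycle $k\leq k_*$ has $s>C\eps^{-2}\gamma^k\ln\lambda$, and the number $\mathcal N(s)$ of events larger than $s$ that begin in these cycles satisfies}
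\begin{equation}\label{b2}
\frac{N}{Cs\,(\ln\lambda)^6}\leq\mathcal N(s)\leq\frac{CN\ln\lambda}{s}
\qquad\text{\textit{for all}}\qquad \eps^{-2}\leq s\leq\frac N{(\ln\lambda)^{10}} .
\end{equation}

Equation~\eqref{b2} states that $\mathcal N\sim s^{-1}$, or $b=2$, up to logarithms. The reason is simple. Every cycle releases about the same moment, and the size of the dominant events grows geometrically, so equal moments are released in equal intervals of $\ln s$. The idea that a moving cutoff changes the exponent of a catalog is familiar from fiber bundles, where it gives $5/2$~\cite{sornette}.

The proof rests on a quantity that is almost conserved by Eq.~\eqref{map}. For a continuous function $Y$ and an interval $I$, let $r(Y,I,H)$ be the largest $r$ for which there are points $y_1<z_1<\dots<y_r<z_r$ in $I$ with
\[
Y(z_i)-Y(y_i)\geq H,\qquad Y(z_i)-Y(y_{i+1})\geq H .
\]
Such zigzags count the $H$-extrema of Ref.~\cite{np}. For the box-ball system their conservation expresses the conservation of soliton sizes~\cite{ckst,abfg}.

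Suppose that $w\geq0$, and that $l$ is continuous, nondecreasing, and increases only where $w=0$. Then
\begin{equation}\label{zig}
r(w-l)=r(w),\qquad r(-w-l)=r(-w),\qquad |r(-w)-r(w)|\leq1 .
\end{equation}
For the first relation we keep the peaks $z_i$ and move the troughs. Given a zigzag of $w-l$, each rise is at least as large for $w$, so $w(z_i)\geq H$. If $w$ vanishes between two successive peaks, we move the trough to a zero. If it does not, $l$ is constant there and the old trough serves. Conversely, given a zigzag of $w$, we move each trough to the last minimum of $w$ between the old trough and the next peak. Then $l$ is constant on each rise, and subtracting $l$ can only enlarge the falls. The second relation follows from the first because $r$ is invariant under $Y(x)\to-Y(-x)$. The third holds because a zigzag with $r$ rises has $r-1$ falls.

For $0\leq x\leq\lambda$ let $w_k$, $l_k$, and $Y_k=w_k-l_k$ be the values of $W$, $L$, and $X$ at $x+k\lambda$, divided by $\gamma^k$. Let $Z(x)=B(x)-x$. Equations~\eqref{W} and \eqref{map} become
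\begin{equation}\label{Y}
Y_0=Z+j_0,\qquad Y_{k+1}=-w_k-l_k/\gamma+j_{k+1},\qquad \Big|\frac{dj_k}{dx}\Big|\leq\frac{c\,W_k^*}{\lambda\gamma^k}.
\end{equation}
Adding $j_k$ changes each rise and fall in $I$ by at most $|I|\max|dj_k/dx|$. Repeated use of Eq.~\eqref{zig} therefore gives, for $H>\delta_k$,
\begin{equation}\label{cons}
r(Z,I,H+\delta_k)-k\leq r(w_k,I,H)\leq r(Z,I,H-\delta_k)+k,\qquad
\delta_k=\frac{c|I|}\lambda\sum_{i\leq k}\frac{W_i^*}{\gamma^i}.
\end{equation}

We also need the zigzag statistics of $Z$. Consider Brownian motion with drift $-\mu$, and let $w$ be its height above its running minimum. From the martingale $e^{2\mu w}-2\mu w-2\mu^2x$, the mean distance needed for a rise $H$ is $d_\mu=(e^{2\mu H}-1-2\mu H)/2\mu^2$. The same martingale, with $w$ reset to zero after each rise, shows that the mean number of disjoint rises in $I$ is at most $|I|/d_\mu$. A fall requires a mean distance $d_{-\mu}$, and $d_1+d_{-1}=2\sinh^2\!H$. On an interval with $|I|\leq\lambda/2$, the increments of the bridge have density at most $\sqrt2$ relative to those of Brownian motion. Markov's inequality then gives
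\begin{equation}\label{prob}
\mathrm{Pr}\big[r(Z,I,H)<m\big]\leq\frac{2\sqrt2\,m\sinh^2\!H}{|I|},\qquad
\big\langle r(Z,I,H)\big\rangle\leq\frac{2\sqrt2\,|I|}{e^{2H}-1-2H}.
\end{equation}

To prove (a), suppose that $W_k^*\leq C_1\gamma_1^k$ for all $k$, with fixed $C_1$ and $\gamma_1<\gamma$. Then $\delta_k=O(|I|)$ uniformly in $k$. Take $I=[0,k^{-7/4}]$ and $H=k^{-3/2}$. By Eq.~\eqref{prob}, $r(Z,I,2H)>k$ with probability $1-O(k^{-1/4})$. Equation~\eqref{cons} then gives $r(w_k,I,H)\geq1$, so that $W_k^*\geq\gamma^kk^{-3/2}$. This contradicts the supposition for large $k$, which therefore has probability zero.

To prove (b) we first bound the events from above. Let $B_0$ be the periodic extension of the initial bridge. We apply the bound on the number of rises, with $\mu=1/2$ and $H=2g$, to each half of the bridge. With probability tending to one, $B_0(x)-B_0(y)\leq(x-y)/2+6g$ for all $y<x$. By Eq.~\eqref{B},
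\[
B(x)-B(y)\leq\frac{x-y}2+Q_k,\qquad Q_k=6g+c\sum_{i<k}W_i^*,
\]
for $y<x\leq(k+1)\lambda$. Suppose that $W(y)=0$ and that $L$ is constant on $[y,x]$. As long as $W\leq\lambda/4c$, Eq.~\eqref{W} gives $W(x)\leq Q_k-(x-y)/4$. If $Q_k<\lambda/4c$, this proviso holds by continuity, and $x-y\leq4Q_k$. In particular, $W_0^*\leq6g$.

If $y\geq\lambda$, Eq.~\eqref{map} gives
\[
W(x)=X(x)-X(y)\leq\gamma W(y-\lambda)+\frac c\lambda\int_y^xW\,dy' .
\]
If $y<\lambda<x$, we start from $\lambda$ instead of $y$, and the first term is replaced by $W(\lambda)\leq W_0^*$. In either case $W_k^*\leq\gamma W_{k-1}^*+4cQ_kW_k^*/\lambda$. Because $\sum_{k\leq k_*+1}g\gamma^k/\lambda\to0$, induction gives
\begin{equation}\label{upper}
W_k^*\leq12g\gamma^k,\qquad Q_k\leq Cg\gamma^k\qquad(k\leq k_*+1).
\end{equation}
Thus $L$ increases on every interval longer than $Cg\gamma^k$, which is the stated bound on the event sizes. The events counted by $\mathcal N$ contain at most $(k_*+2)N[1+o(1)]$ slips in all, which gives the upper bound in Eq.~\eqref{b2}.

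For the lower bound consider any $k<k_*$ with $\gamma^k\geq8g^4$. We divide $[0,\lambda]$ into windows $I$ of length $|I|=\gamma^k/8$, discarding a remainder, and define $H$ by $e^{2H}=|I|/g^3$. By Eq.~\eqref{upper}, $\delta_{k+1}\leq C/g^2<1$. Let $I^-$ and $I^+$ be the left and right halves of $I$. We call a window good if
\[
r(Z,I^-,H+1)>k,\qquad r(Z,I,H-3)\leq g^5,\qquad l_k\ \text{increases by at most 1 on}\ I .
\]
By Eq.~\eqref{prob} each of the first two conditions fails with probability at most $C/g^2$. There are at most $Cg$ values of $k$. Hence, with probability tending to one, for every $k$ at most a quarter of the windows fail these conditions. By Eq.~\eqref{map}, $L$ increases during cycle $k$ by at most $\lambda+cW_k^*\leq2\lambda$, so at most $\lambda/(4|I|)$ windows fail the third condition. At least $\lambda/(3|I|)$ windows are therefore good.

In a good window Eq.~\eqref{cons} provides a point $z$ in $I^-$ with $w_k(z)\geq H$. For $x$ in $I^+$, Eq.~\eqref{Y} then gives
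\[
w_{k+1}(x)\geq Y_{k+1}(x)-Y_{k+1}(z)\geq H-2-w_k(x).
\]
So $w_k\geq H-2$ at every zero of $w_{k+1}$ in $I^+$. Divide $I^+$ into $2\lceil3g^5\rceil$ equal closed pieces. Suppose that every piece contained both a zero of $w_k$ and a zero of $w_{k+1}$. Choosing them alternately, we would have $r(w_k,I,H-2)\geq3g^5$. But Eq.~\eqref{cons} limits this number to $g^5+k$. Hence $W>0$ throughout one of the pieces, either in cycle $k$ or in cycle $k+1$.

Each good window thus meets an event of length at least $\gamma^k/(Cg^5)$. By Eq.~\eqref{upper} a single event meets at most $Cg$ windows. There are therefore at least $\lambda/(Cg\gamma^k)$ distinct events of at least this length. Given $S=\eps^2s$ with $1\leq S\leq\lambda/g^{10}$, we choose the smallest $k$ for which this length exceeds $S$. This $k$ is in the allowed range for large $\lambda$, and we obtain $\mathcal N\geq\lambda/(CSg^6)$. Because $\lambda/S=N/s$, Result~4 is proved.

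In summary, both exponents found numerically in Ref.~\cite{xia} are exact exponents of the infinite range \bk\ model in the limit \eqref{limit}, and they arise from the same map. For Coulomb friction the map preserves the stress fluctuations, and there is a steady state with $b=3/2$. With velocity weakening it amplifies them. The events then pass the Coulomb cutoff $s\sim\eps^{-2}$ and come within a logarithmic factor of the system size after about $\ln\lambda/\ln\gamma$ cycles. The exponent $b=2$ results from this growth and does not require a second critical point. The dividing line between the two behaviors is $a=0$.

These conclusions have definite limits. Equation~\eqref{b2} describes the catalog accumulated as a uniformly stressed fault approaches a system-wide event. We have not followed that event, and so we have not derived the quasiperiodic recurrence seen in Ref.~\cite{xia}. Also, those simulations have $2R/N\leq0.4$ and $\lambda\approx0.12$. This value of $\lambda$ is covered by Results~1, 3(a), 3(b), and 4(a), but not by Results~3(c) and 4(b), and other mechanisms may contribute to the measured value $b\approx2$. No sustained growth was seen there for $\alpha=0.5$, that is, $a\approx0.035$. Whether a finite range or a nonzero $\eps$ suppresses so weak an instability remains open.

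Our results imply that the statistics of a fault can be sensitive to a feature of the friction law that hardly affects a single slip. The relevant quantity is the ratio $\theta_1/\theta_0$, whose effect is compounded over successive cycles. This ratio can be determined from the motion of one block, by measuring the delay of its slip and the dependence of its slip on the loading rate.

\end{document}
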